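\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\uap}{u_{\mathrm{ap}}}
\newcommand{\gr}{\mathrm{gr}}

\title[Modified final states for the quadratic AB NLS]
{A Short Construction of Modified Final States\\
for the Quadratic Aharonov--Bohm NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Ancona and Ozawa on modified
wave operators for $i\partial_tu=Hu+\lambda|u|u$ on $\R^2$, where $H$ is
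the Friedrichs Aharonov--Bohm Hamiltonian. The difficulty is that the
logarithmically modified profile need not belong to the domain of $H$.
We switch the logarithmic phase off on a disc of radius $t^{-1/2}$ around
the pole. The truncated profile lies in the domain and its residual is
integrable in $L^2$, so one contraction covers all boundary traces and
all rates.

The argument also reaches the endpoint remainder $t^{-1/2-\nu}\log t$ when
the distance $\nu$ from the flux to the integers is less than $1/2$, and it
leads to a short proof of the classification of the profiles which the
phase keeps in the domain.
\end{abstract}
\maketitle

\section{Introduction}

Fix a flux $0<\alpha<1$, and let $H$ be the Friedrichs extension in
$L^2(\R^2)$ of the operator
\[
  (-i\nabla+A)^2,\qquad A(x)=\alpha\frac{(-x_2,x_1)}{|x|^2},
\]
defined on $C_c^\infty(\R^2\setminus\{0\})$. This paper concerns the final
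state problem for
\begin{equation}\label{eq:NLS}
  i\partial_tu=Hu+\lambda N(u),\qquad N(u)=|u|u,\qquad\lambda\in\R.
\end{equation}
Solutions are taken in $C(\R;L^2)\cap L^4_{\mathrm{loc}}(\R;L^4)$; see
Subsection~\ref{sec:L2}.

The quadratic power is long range in the plane, and the asymptotic state
carries a logarithmic phase. With $G_\gamma(z)=ze^{-i\gamma|z|}$ and
\[
  M(t)f(x)=e^{i|x|^2/(4t)}f(x),\qquad
  D(t)f(x)=\frac1{2it}f\Bigl(\frac x{2t}\Bigr),
\]
the state attached to a profile $\phi$ is
\begin{equation}\label{eq:uap}
  \uap(t)=M(t)D(t)W(t),\qquad W(t)=G_{\lambda\log(t)/2}(\phi).
\end{equation}

The rate of convergence to $\uap$ depends on how $\phi$ vanishes at the
pole. Write $\phi=\sum_{m\in\mathbb Z}\phi_m(r)e^{im\theta}$ in polar
coordinates, and put
\[
  \mu_m=|m+\alpha|,\qquad \nu=\min_m\mu_m=\min\{\alpha,1-\alpha\}.
\]
Only $\mu_0$ and $\mu_{-1}$ are less than one. The \emph{traces} of
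$\phi\in\dom(H)$ are the limits
\begin{equation}\label{eq:traces}
  c_m(\phi)=\lim_{r\downarrow0}r^{-\mu_m}\phi_m(r),\qquad m\in\{0,-1\},
\end{equation}
which exist by Lemma~\ref{lem:pole}.\footnote{In \cite{DO} the traces are
defined by writing $\phi=c_0r^\alpha+c_{-1}r^{1-\alpha}e^{-i\theta}+\psi$
near $0$, with $\psi\in H^2$ and $|x|^{-2}\psi\in L^2$. Such a $\psi$
vanishes at $0$ and is H\"older continuous of every order below one, so
the two definitions agree.} Following D'Ancona--Ozawa~\cite{DO}, set
\[
  \mathcal D^\sharp
  =\bigl\{\phi\in\dom(H):c_m(\phi)=0\text{ whenever }\mu_m\le\tfrac12\bigr\},
  \qquad
  \mathcal P_b=
  \begin{cases}
    \dom(H),&\frac12<b<\frac12+\nu,\\
    \mathcal D^\sharp,&\frac12+\nu\le b<1.
  \end{cases}
\]
We use the norms
\[
  \|\phi\|_\gr=\|\phi\|_2+\|H\phi\|_2,\qquad
  \|z\|_{S(I)}=\|z\|_{L^\infty(I;L^2)}+\|z\|_{L^4(I;L^4)},
\]
and abbreviate $S_\tau=S([\tau,\infty))$.

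\subsection{Main results}

Our purpose is to give a simple proof of the main theorem of \cite{DO},
which is Theorem~1.2 there. In the statement, $\F$ is the distorted Fourier
transform \eqref{eq:F}.

\begin{theorem}[Modified final states]\label{the:main}
For $0<\alpha<1$ and $\lambda\in\R$ there is
$\varepsilon=\varepsilon(\alpha,\lambda)>0$ with the following property.
If $1/2<b<1$, $\phi\in\mathcal P_b$ and $\|\phi\|_\infty<\varepsilon$, then
exactly one global solution $u$ of \eqref{eq:NLS} satisfies
\begin{equation}\label{eq:rate}
  \sup_{\tau\ge T}\tau^b\|u-\uap\|_{S_\tau}<\infty
\end{equation}
for some $T\ge1$. Setting $u_+=\F^{-1}\phi$ and
$\mathcal N(t)u_+=\F^{-1}W(t)$, one has
\begin{equation}\label{eq:scattering}
  \lim_{t\to\infty}\|u(t)-e^{-itH}\mathcal N(t)u_+\|_2=0.
\end{equation}
The modified wave operator $u_+\mapsto u(0)$, which is thereby defined on
\[
  \{u_+\in L^2:\F u_+\in\mathcal P_b,\ \|\F u_+\|_\infty<\varepsilon\},
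\]
is injective.
\end{theorem}

\begin{remark}[Endpoint rate]\label{rem:endpoint}
If $\alpha\ne1/2$, the proof gives
\[
  \|u-\uap\|_{S_t}+\|u(t)-e^{-itH}\mathcal N(t)u_+\|_2
  =O(t^{-1/2-\nu}\log t)
\]
for every $\phi\in\dom(H)$ with $\|\phi\|_\infty<\varepsilon$; take
$\kappa=\nu$ in Proposition~\ref{prop:final}. The upper bounds in \cite{DO}
stop short of this exponent, and \cite[Theorem~1.3]{DO} shows that the
logarithm cannot be dropped from the estimate.
\end{remark}

The proof in \cite{DO} relies on the next result, \cite[Theorem~1.1]{DO}.
We do not use it. However, it follows quickly from the same lemmas, and
we include the deduction at the end.

\begin{theorem}[Domain of the modifier]\label{the:domain}
Let $\gamma\ne0$ and $\phi\in\dom(H)$. Then $G_\gamma(\phi)\in\dom(H)$ if
and only if $\phi\in\mathcal D^\sharp$. In that case $G_\gamma(\phi)$ has
the same traces as $\phi$, and
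$\|G_\gamma(\phi)\|_\gr\le C_\phi(1+|\gamma|)^2$. The map
$(\gamma,\phi)\mapsto G_\gamma(\phi)$ is continuous from
$\R\times\mathcal D^\sharp$ to $\mathcal D^\sharp$ in the graph norm.
\end{theorem}

\subsection{The mechanism}

The residual of $\uap$ is formally $-(4t^2)^{-1}M(t)D(t)HW$. If $\phi$
behaves like $r^\kappa$ at the pole, then $W-\phi$ behaves like
$r^{2\kappa}\log t$ and $HW$ like $r^{2\kappa-2}\log t$, which is not square
integrable for $\kappa\le1/2$. This obstruction was identified in
\cite{DO}, where the singular residual is estimated in $L^2+L^p$.

We change the approximate solution so that the singularity never appears.
Fix a smooth function $0\le\eta\le1$ on $\R^2$, equal to $0$ for $|x|\le1$
and to $1$ for $|x|\ge2$, and replace $W$ by
\begin{equation}\label{eq:V}
  V(t)=\phi+\eta(x/\delta)\bigl(W(t)-\phi\bigr),\qquad\delta=t^{-1/2}.
\end{equation}
Near the pole $V$ equals $\phi$, so it belongs to $\dom(H)$ whatever the
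traces are. The error made in the profile equation
$i\partial_tW=\lambda N(W)/(2t)$ has $L^2$ norm
$t^{-1}\delta^{2\kappa+1}\log t$, while $t^{-2}HV$ has $L^2$ norm
$t^{-2}\delta^{2\kappa-1}\log t$. The choice $\delta=t^{-1/2}$ balances the
two, and one integration in time gives the rate $t^{-1/2-\kappa}\log t$.
Both cases in the definition of $\mathcal P_b$ now amount to the same
statement, that $\phi=O(r^\kappa)$ for some $\kappa>b-1/2$.

Most of the machinery of \cite{DO} then becomes unnecessary. We never apply
$H$ to a nonlinear expression at the pole. Hence we need neither the domain
theorem, nor the $L^2+L^p$ image of the domain (Lemma~4.7 there), nor a mixed
Strichartz estimate. The two distributional pseudoconformal identities
(Lemmas~3.1 and~4.8 there) reduce to differentiating a unitary group. The
description of the minimal domain by Rellich inequalities (Lemma~4.4 there)
is replaced by the bound $|J_\mu(s)|\le2s^\kappa$ for $\mu\ge\kappa$ and by
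interior regularity on one annulus. Finally, the two final state
constructions (Theorems~5.1 and~5.2 there) become one.

\subsection{Relation with the literature and organization}

Modified wave operators for the flat equation go back to
Ozawa~\cite{Oza91} and Ginibre--Ozawa~\cite{GO93}. The contraction in time
weighted Strichartz norms is the standard one, as in
Hayashi--Naumkin~\cite{HN06} and \cite{DO}. The composition estimate
\eqref{eq:composition} is a local form of the one in \cite[Lemma~3.5]{DO},
and the injectivity argument is taken from \cite{DO}.

Time dependent regularization is also a known device. Frequency cutoffs
were used by Hayashi--Wang--Naumkin~\cite{HWN11} and
Masaki--Miyazaki~\cite{MM18}. Shen--Wu~\cite{SW26}, who remove the smallness
assumption for the flat equation, smooth the final datum by
$e^{\Delta/t}$. Smoothing $\phi$ by $e^{-H/t}$ would not remove its traces,
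and the phase would create the singular term again. What we add is to
truncate the nonlinear correction $W-\phi$ in space, leaving $\phi$ intact,
and to estimate it by scaling. For short range powers with the
Aharonov--Bohm potential, see
Fanelli--Georgiev--Lucente--Visciglia~\cite{FGLV26}. We do not revisit the
lower bound or the second order expansion of \cite[Theorems~1.3, 1.4]{DO}.

Section~\ref{sec:linear} states the linear results which we quote; no result
of \cite{DO} is used in any proof. Section~\ref{sec:profile} estimates the
truncated profile, and Section~\ref{sec:final} completes the proof of
Theorem~\ref{the:main}. Section~\ref{sec:domain} proves
Theorem~\ref{the:domain}.

\section{Linear facts and the \texorpdfstring{$L^2$}{L2} Cauchy problem}
\label{sec:linear}

\subsection{Hankel transform and factorization}

The Hankel transform
$\mathcal H_\mu f(\rho)=\int_0^\infty J_\mu(r\rho)f(r)\,r\,dr$ is a unitary
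involution of $L^2(r\,dr)$. On the $m$th angular mode, $H$ acts as the
Friedrichs realization of
$-\partial_r^2-r^{-1}\partial_r+\mu_m^2r^{-2}$, which is
$\mathcal H_{\mu_m}\rho^2\mathcal H_{\mu_m}$; see \cite{BDG11}. Therefore
\begin{equation}\label{eq:F}
  \F f=\sum_{m\in\mathbb Z}e^{-i\pi\mu_m/2}(\mathcal H_{\mu_m}f_m)\,e^{im\theta}
\end{equation}
is unitary on $L^2(\R^2)$, and $H=\F|x|^2\F^{-1}$. The representation formula
of Fanelli--Felli--Fontelos--Primo \cite[Theorem~1.3]{FFFP13} reads
$e^{-itH}=M(t)D(t)\F M(t)$ for $t>0$. Since $\F M(t)\F^{-1}=e^{iH/(4t)}$,
we may write it as
\begin{equation}\label{eq:factorization}
  e^{-itH}\F^{-1}=M(t)D(t)\,e^{iH/(4t)}.
\end{equation}
We also record that, for $t>0$,
\begin{equation}\label{eq:MD}
  \|M(t)D(t)f\|_q=(2t)^{2/q-1}\|f\|_q,\qquad
  N\bigl(M(t)D(t)f\bigr)=\frac1{2t}M(t)D(t)N(f).
\end{equation}

\subsection{Strichartz estimates and global solutions}\label{sec:L2}

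By \cite[Theorem~1.9]{FFFP13},
$\|e^{-itH}\|_{L^1\to L^\infty}\le C_\alpha|t|^{-1}$, so the Strichartz
estimates \cite{KT98} hold. In particular there is $K=K(\alpha)$ such that
\begin{equation}\label{eq:Strichartz}
  \|e^{-itH}f\|_{S(\R)}\le K\|f\|_2,\qquad
  \Bigl\|\int_{t_0}^te^{-i(t-s)H}F(s)\,ds\Bigr\|_{S(I)}
  \le K\|F\|_{L^1(I;L^2)}
\end{equation}
for every interval $I$ and every point or endpoint $t_0$ of $I$, possibly
infinite. For the nonlinear term we use
\begin{equation}\label{eq:N}
  |N(u)-N(v)|\le(|u|+|v|)|u-v|,\qquad
  \|uv\|_{L^1(I;L^2)}\le|I|^{1/2}\|u\|_{S(I)}\|v\|_{S(I)}.
\end{equation}

A solution of \eqref{eq:NLS} on $I$ is a function
$u\in C(I;L^2)\cap L^4_{\mathrm{loc}}(I;L^4)$ such that $e^{itH}u$ is locally
absolutely continuous in $L^2$ and
$i\partial_t(e^{itH}u)=\lambda e^{itH}N(u)$. Every $L^2$ datum, given at any
time, determines a unique global solution, by the argument of
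Tsutsumi~\cite{Tsu87}. Indeed, \eqref{eq:Strichartz} and \eqref{eq:N} give
uniqueness, and existence by contraction on an interval whose length
depends only on the $L^2$ norm of the datum. This norm is conserved because
$\frac d{dt}\|e^{itH}u\|_2^2=2\lambda\operatorname{Im}\langle N(u),u\rangle=0$.

The class $C(\R;L^2)\cap L^6_{\mathrm{loc}}(\R;L^3)$ used in \cite{DO} contains
the same solutions. One inclusion is H\"older's inequality. For the other,
apply the Strichartz estimate to $N(u)\in L^{6/5}_{\mathrm{loc}}L^{3/2}$.

\section{The truncated profile}\label{sec:profile}

For $0<\kappa<1$ we consider the condition
\begin{equation}\label{eq:T}
  \phi\in\dom(H),\qquad c_m(\phi)=0\quad\text{whenever }\mu_m<\kappa.
  \tag{$\mathrm T_\kappa$}
\end{equation}
It holds for all $\phi\in\dom(H)$ if $\kappa\le\nu$, and for all
$\phi\in\mathcal D^\sharp$ if $\kappa\le1/2$. From now on, implicit constants
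may depend on $\alpha$, $\lambda$, $\kappa$ and on an upper bound for
$\|\phi\|_\gr$.

\subsection{Behavior at the pole}

\begin{lemma}[Angular means]\label{lem:pole}
Let $\phi\in\dom(H)$ and $0<\kappa<1$. The limits \eqref{eq:traces} exist,
and the function $P=\sum_{\mu_m<\kappa}c_m(\phi)r^{\mu_m}e^{im\theta}$
satisfies
\[
  \|(\phi-P)(r,\cdot)\|_{L^2(\mathbb S^1)}\le C_{\alpha,\kappa}\,r^\kappa\|\phi\|_\gr,
  \qquad r>0.
\]
\end{lemma}

\begin{proof}
Put $a_m=\mathcal H_{\mu_m}\phi_m$ and
$d_m=\|(1+\rho^2)a_m\|_{L^2(\rho\,d\rho)}$, so that
$2\pi\sum d_m^2=\|(1+H)\phi\|_2^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:moments}
  \int_0^\infty\rho^\sigma|a_m(\rho)|\,\rho\,d\rho\le C_\sigma d_m,
  \qquad0\le\sigma<1.
\end{equation}
For $\mu\ge0$ and $s>0$ one has \cite[10.2.2, 10.14.1, 10.14.4]{DLMF}
\[
  |J_\mu(s)|\le\min\{1,j_\mu s^\mu\},\qquad
  J_\mu(s)=j_\mu s^\mu+O(s^{\mu+2}),\qquad
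  j_\mu=\frac{2^{-\mu}}{\Gamma(\mu+1)}\le2.
\]
Thus $\phi_m(r)=\int_0^\infty J_{\mu_m}(r\rho)a_m(\rho)\rho\,d\rho$ converges
absolutely. If $\mu_m<1$, dominated convergence shows that $c_m(\phi)$ exists
and equals $j_{\mu_m}\int_0^\infty\rho^{\mu_m}a_m(\rho)\rho\,d\rho$. Hence the
$m$th Fourier coefficient of $\phi-P$ is
\[
  \int_0^\infty k_m(r\rho)a_m(\rho)\,\rho\,d\rho,\qquad
  k_m(s)=
  \begin{cases}
    J_{\mu_m}(s),&\mu_m\ge\kappa,\\
    J_{\mu_m}(s)-j_{\mu_m}s^{\mu_m},&\mu_m<\kappa.
  \end{cases}
\]
In the first case $|k_m(s)|\le2s^\kappa$. In the second, which occurs for at
most two $m$, we have
$|k_m(s)|\le C\min\{s^{\mu_m+2},s^{\mu_m}\}\le Cs^\kappa$. By
\eqref{eq:moments} the coefficient is at most $Cr^\kappa d_m$, and it remains
to sum the squares.
\end{proof}

Let $\Omega_0=\{1<|x|<2\}$ and $\Omega_\infty=\{|x|>1\}$, and write
$f^R(x)=f(Rx)$. The differential expression $H$ is homogeneous of degree
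$-2$, so for any $U\subset\R^2\setminus\{0\}$,
\begin{equation}\label{eq:scaling}
  \|Hf^R\|_{L^2(U)}=R\,\|Hf\|_{L^2(RU)}.
\end{equation}

\begin{lemma}[Bounds on annuli]\label{lem:annuli}
If $\phi$ satisfies \eqref{eq:T}, then for $0<R\le1$,
\[
  \|\phi\|_{H^2(\Omega_\infty)}+R^{-\kappa}\|\phi^R\|_{H^2(\Omega_0)}
  \le C_{\alpha,\kappa}\|\phi\|_\gr.
\]
In particular, $|\phi(x)|\lesssim\min\{1,|x|^\kappa\}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be $\Omega_0$ or $\Omega_\infty$, and let $\Omega'$ be its
$\frac12$-neighborhood. On a disc which omits the origin,
$H=-e^{-i\alpha\theta}\Delta e^{i\alpha\theta}$. Cover $\Omega$ by discs of
radius $1/4$, centered in $\Omega$, whose doubles have bounded overlap. The
interior $H^2$ estimate for the Laplacian on these discs gives
\[
  \|f\|_{H^2(\Omega)}\le C\bigl(\|Hf\|_{L^2(\Omega')}+\|f\|_{L^2(\Omega')}\bigr).
\]
On $\Omega_\infty$ take $f=\phi$. On $\Omega_0$ take $f=\phi^R$; by
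\eqref{eq:scaling} and Lemma~\ref{lem:pole}, in which $P=0$, the right hand
side is at most $C(R+R^\kappa)\|\phi\|_\gr$. The pointwise bound follows from
$H^2(\Omega)\subset L^\infty(\Omega)$.
\end{proof}

\subsection{The nonlinear correction}

Put $\Phi_\gamma(z)=G_\gamma(z)-z=z(e^{-i\gamma|z|}-1)$, viewed as a map of
$\R^2$. It is of class $C^1$, and differentiation for $z\ne0$ gives
\begin{equation}\label{eq:Phi}
  |\Phi_\gamma(z)|\le|\gamma||z|^2,\qquad
  |D\Phi_\gamma(z)|\le2|\gamma||z|,\qquad
  |D^2\Phi_\gamma(z)|\le C(|\gamma|+\gamma^2|z|).
\end{equation}
Let $\Omega$ be $\Omega_0$ or $\Omega_\infty$, and let
$f\in H^2(\Omega)\subset L^\infty\cap W^{1,4}$. On the disc
$|z|\le\|f\|_\infty$, the map $D\Phi_\gamma$ is Lipschitz with constant
$L=C(|\gamma|+\gamma^2\|f\|_\infty)$. Applying the product rule to
$\nabla\Phi_\gamma(f)=D\Phi_\gamma(f)\nabla f$, we get
$|\nabla^2\Phi_\gamma(f)|\le CL(|f||\nabla^2f|+|\nabla f|^2)$, and hence
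\begin{equation}\label{eq:composition}
  \|\Phi_\gamma(f)\|_{H^2(\Omega)}
  \le C\bigl(|\gamma|\|f\|_{H^2(\Omega)}^2+\gamma^2\|f\|_{H^2(\Omega)}^3\bigr).
\end{equation}

\begin{lemma}[Truncated correction]\label{lem:correction}
Let $\phi$ satisfy \eqref{eq:T}, and let $\gamma\in\R$ and $0<\delta\le1/2$.
Then $h_\delta=\eta(x/\delta)\Phi_\gamma(\phi)$ belongs to $\dom(H)$, and
\begin{equation}\label{eq:correction}
  \|Hh_\delta\|_2\lesssim(1+|\gamma|)^2
  +\sum_R\bigl(|\gamma|R^{2\kappa-1}+\gamma^2R^{3\kappa-1}\bigr),
\end{equation}
where $R$ runs over the numbers $\delta,2\delta,4\delta,\dots$ not exceeding $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:annuli} and \eqref{eq:composition}, $h_\delta$ is in
$H^2(\R^2)$, and it vanishes for $|x|\le\delta$. It is therefore an $H^2$
limit of test functions supported in $|x|\ge\delta/2$, where the coefficients
of $H$ are bounded. Thus $h_\delta\in\dom(H)$.

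On $\Omega_\infty$ the cutoff equals one, so
$\|Hh_\delta\|_{L^2(\Omega_\infty)}\lesssim(1+|\gamma|)^2$ by
\eqref{eq:composition}. The region $\delta<|x|<1$ is covered, up to a null
set, by the annuli $R\Omega_0$. On $\Omega_0$, the function $h_\delta^R$ equals
$\eta\,\Phi_\gamma(\phi^R)$ if $R=\delta$, and $\Phi_\gamma(\phi^R)$ otherwise.
By \eqref{eq:scaling}, \eqref{eq:composition} and Lemma~\ref{lem:annuli},
\begin{equation}\label{eq:one-annulus}
  \|Hh_\delta\|_{L^2(R\Omega_0)}
  \lesssim R^{-1}\|\Phi_\gamma(\phi^R)\|_{H^2(\Omega_0)}
  \lesssim|\gamma|R^{2\kappa-1}+\gamma^2R^{3\kappa-1}.
\end{equation}
Adding these bounds proves \eqref{eq:correction}.
\end{proof}

\subsection{The residual}

\begin{proposition}[Approximate solution]\label{prop:approx}
Let $0<\kappa<1/2$ and let $\phi$ satisfy \eqref{eq:T}. For $t\ge4$, define
$V$ by \eqref{eq:V} and put $w(t)=M(t)D(t)V(t)$. Then $|V|\le|\phi|$, and
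\begin{equation}\label{eq:approx}
  \|w-\uap\|_{S_t}+t^{-1}\|HV(t)\|_2\lesssim t^{-1/2-\kappa}\log t.
\end{equation}
Moreover, $e^{itH}w$ is locally Lipschitz in $L^2$, and
\begin{equation}\label{eq:residual}
  i\partial_t(e^{itH}w)=e^{itH}\bigl(\lambda N(w)+E\bigr),\qquad
  \|E(t)\|_2\lesssim t^{-3/2-\kappa}\log t.
\end{equation}
\end{proposition}

\begin{proof}
Since $V$ is a convex combination of $\phi$ and $W$, we have $|V|\le|\phi|$.
Take $\delta=t^{-1/2}$ and $\gamma=\lambda\log(t)/2$, so that
$V=\phi+h_\delta\in\dom(H)$. Because $\kappa<1/2$, the first sum in
\eqref{eq:correction} is geometric and dominated by its term $R=\delta$. The
second has $O(\log t)$ terms. Thus
\[
  \|HV(t)\|_2\lesssim t^{1/2-\kappa}\log t+(1+t^{1/2-3\kappa/2})(\log t)^3
  \lesssim t^{1/2-\kappa}\log t.
\]

Next, $V\in C^1([4,\infty);L^2)$ by dominated convergence, with
\[
  \partial_tV=\eta(\sqrt t\,x)\,\partial_tW
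  +\frac1{2t}(x\cdot\nabla\eta)(\sqrt t\,x)\,\Phi_\gamma(\phi),
  \qquad i\partial_tW=\frac\lambda{2t}N(W).
\]
Put $g=i\partial_tV-\frac\lambda{2t}N(V)$. Both $V-W$ and $tg$ vanish for
$|x|\ge2\delta$. By \eqref{eq:Phi} both are $O(|\phi|^2\log t)$, and
$|\phi|^2\lesssim t^{-\kappa}$ for $|x|\le2\delta$ by Lemma~\ref{lem:annuli}.
Therefore
\begin{equation}\label{eq:small-disc}
  \|V-W\|_q+t\|g\|_q\lesssim t^{-\kappa-1/q}\log t,\qquad q=2,4.
\end{equation}
By \eqref{eq:MD}, $\|w-\uap\|_2\lesssim t^{-1/2-\kappa}\log t$ and
$\|w-\uap\|_4\lesssim t^{-3/4-\kappa}\log t$, which completes the proof of
\eqref{eq:approx}.

Finally, \eqref{eq:factorization} gives $e^{itH}w=\F^{-1}e^{-iH/(4t)}V(t)$.
In the identity
\[
  e^{-iH/(4s)}V(s)-e^{-iH/(4t)}V(t)
  =e^{-iH/(4s)}\bigl(V(s)-V(t)\bigr)+\bigl(e^{-iH/(4s)}-e^{-iH/(4t)}\bigr)V(t),
\]
we know that $V$ is $C^1$ and that $\|HV(t)\|_2$ is locally bounded. Hence
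$e^{itH}w$ is locally Lipschitz and differentiable, with
\[
  i\partial_t(e^{itH}w)
  =\F^{-1}e^{-iH/(4t)}\Bigl(i\partial_tV-\frac{HV}{4t^2}\Bigr)
  =e^{itH}M(t)D(t)\Bigl(\frac\lambda{2t}N(V)+g-\frac{HV}{4t^2}\Bigr).
\]
By \eqref{eq:MD} this is \eqref{eq:residual} with
$E=M(t)D(t)\bigl(g-HV/(4t^2)\bigr)$. The bound for $E$ follows from
\eqref{eq:approx} and \eqref{eq:small-disc}.
\end{proof}

\section{Modified final states}\label{sec:final}

\subsection{The contraction}

With $K$ as in \eqref{eq:Strichartz}, set
\[
  \varepsilon=\frac1{24K(1+|\lambda|)}.
\]

\begin{proposition}[Final state with a rate]\label{prop:final}
Let $0<\kappa<1/2$, let $\phi$ satisfy \eqref{eq:T}, and assume
$\|\phi\|_\infty<\varepsilon$. Then \eqref{eq:NLS} has a global solution $u$
such that, for large $t$,
\begin{equation}\label{eq:final}
  \|u-\uap\|_{S_t}+\|u(t)-e^{-itH}\F^{-1}W(t)\|_2\lesssim t^{-1/2-\kappa}\log t.
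\end{equation}
It is the only global solution with $\|u-\uap\|_{S_t}=o(t^{-1/2})$ as
$t\to\infty$.
\end{proposition}

\begin{proof}
Let $w$ and $E$ be as in Proposition~\ref{prop:approx}. For $T\ge4$, let $X_T$
be the Banach space of those $z\in C([T,\infty);L^2)$ for which
\[
  \|z\|_{X_T}=\sup_{\tau\ge T}\tau^{1/2}\|z\|_{S_\tau}<\infty,
\]
and let $B_T$ be its closed ball of radius $\varepsilon$. Define
\[
  \Gamma z(t)=i\int_t^\infty e^{-i(t-s)H}
  \bigl[\lambda N(w+z)-\lambda N(w)-E\bigr](s)\,ds.
\]
Take $z_1,z_2\in B_T$ and $\tau\ge T$. Since
$\|w(t)\|_\infty\le\varepsilon/(2t)$, \eqref{eq:N} yields
\begin{align*}
  \|N(w+z_1)-N(w+z_2)\|_{L^1([\tau,2\tau];L^2)}
  &\le\bigl(\varepsilon\log2+\tau^{1/2}\|z_1\|_{S_\tau}
    +\tau^{1/2}\|z_2\|_{S_\tau}\bigr)\|z_1-z_2\|_{S_\tau}\\
  &\le3\varepsilon\,\tau^{-1/2}\|z_1-z_2\|_{X_T}.
\end{align*}
Summing over $\tau,2\tau,4\tau,\dots$ bounds the norm in
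$L^1([\tau,\infty);L^2)$ by $12\varepsilon\tau^{-1/2}\|z_1-z_2\|_{X_T}$. Hence,
by \eqref{eq:Strichartz}, the choice of $\varepsilon$, and \eqref{eq:residual},
\begin{equation}\label{eq:contraction}
  \|\Gamma z_1-\Gamma z_2\|_{X_T}\le\tfrac12\|z_1-z_2\|_{X_T},\qquad
  \|\Gamma0\|_{X_T}\lesssim T^{-\kappa}\log T,
\end{equation}
uniformly in $T\ge4$.

Fix $T$ so large that $\|\Gamma0\|_{X_T}\le\varepsilon/2$. Then $\Gamma$ has a
fixed point $z\in B_T$. For each $\tau\ge T$, the restriction of $z$ to
$[\tau,\infty)$ is a fixed point in $B_\tau$, so \eqref{eq:contraction} gives
$\|z\|_{X_\tau}\le2\|\Gamma0\|_{X_\tau}$. In particular,
\[
  \|z\|_{S_\tau}\lesssim\tau^{-1/2-\kappa}\log\tau.
\]
By \eqref{eq:residual}, $u=w+z$ solves \eqref{eq:NLS} on $[T,\infty)$, and it
extends to $\R$ by Subsection~\ref{sec:L2}. The first term in
\eqref{eq:final} is now controlled by \eqref{eq:approx}. For the second term,
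\eqref{eq:factorization} gives
\[
  \|\uap(t)-e^{-itH}\F^{-1}W(t)\|_2
  =\|(1-e^{iH/(4t)})W\|_2
  \le2\|W-V\|_2+\frac{\|HV\|_2}{4t},
\]
and \eqref{eq:small-disc} and \eqref{eq:approx} apply.

Let $\tilde u$ be a global solution with
$\|\tilde u-\uap\|_{S_t}=o(t^{-1/2})$. By \eqref{eq:approx},
$\tilde z=\tilde u-w$ lies in $B_\tau$ for large $\tau$. Subtract
\eqref{eq:residual} from the equation for $\tilde u$ and integrate over
$[t,\infty)$. The source is in $L^1L^2$ by the estimates above, and
$\|\tilde z(s)\|_2\to0$, so we obtain $\tilde z=\Gamma\tilde z$. Then
\eqref{eq:contraction} forces $\tilde z=z$ on $[\tau,\infty)$, and
$\tilde u=u$ by uniqueness for the Cauchy problem.
\end{proof}

\subsection{The wave operator}

\begin{proof}[Proof of Theorem~\ref{the:main}]
If $b<1/2+\nu$, choose $\kappa$ with $b-1/2<\kappa<\nu$. Otherwise choose
$\kappa$ with $b-1/2<\kappa<1/2$. In both cases $0<\kappa<1/2$ and every
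$\phi\in\mathcal P_b$ satisfies \eqref{eq:T}. The solution given by
Proposition~\ref{prop:final} satisfies \eqref{eq:rate} and
\eqref{eq:scattering}. Since $b>1/2$, no other solution satisfies
\eqref{eq:rate}.

For injectivity we argue as in \cite{DO}. If two profiles $\phi$ and
$\tilde\phi$ lead to the same $u(0)$, they lead to the same solution, so their
modified profiles satisfy $\|W(t)-\widetilde W(t)\|_2\to0$. As $|W|=|\phi|$
and $|\widetilde W|=|\tilde\phi|$, this implies $|\phi|=|\tilde\phi|$. The two
phases then coincide, and
$\|\phi-\tilde\phi\|_2=\|W(t)-\widetilde W(t)\|_2\to0$. Hence
$\phi=\tilde\phi$.
\end{proof}

\section{The domain of the modifier}\label{sec:domain}

\begin{proof}[Proof of Theorem~\ref{the:domain}]
Fix $\kappa\in(1/2,1)$ such that no $\mu_m$ lies in $(1/2,\kappa)$. Then
\eqref{eq:T} means that $\phi\in\mathcal D^\sharp$, and the function $P$ of
Lemma~\ref{lem:pole} is homogeneous of degree $\nu$. Put
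$h=\Phi_\gamma(\phi)=G_\gamma(\phi)-\phi$.

Suppose first that $\phi\in\mathcal D^\sharp$. As $\kappa>1/2$,
\eqref{eq:correction} gives $\|Hh_\delta\|_2\lesssim(1+|\gamma|)^2$ uniformly
in $\delta$. Since $h_\delta\to h$ in $L^2$ and $H$ is selfadjoint,
$h\in\dom(H)$ with the same bound. Also $h=O(r^{2\kappa})=o(r)$, so both traces
of $h$ vanish.

To prove continuity, note that $(\gamma,f)\mapsto\Phi_\gamma(f)$ is continuous
from $\R\times H^2(\Omega)$ to $H^2(\Omega)$ for
$\Omega=\Omega_0,\Omega_\infty$. Indeed, if $(\gamma_n,f_n)\to(\gamma,f)$, then
$f_n\to f$ uniformly and $\nabla f_n\to\nabla f$ in $L^4$. The only term which
needs comment is $D^2\Phi_{\gamma_n}(f_n)[\nabla f_n,\nabla f_n]$, where we set
$D^2\Phi_\gamma(0)=0$. Its coefficient is bounded and converges pointwise on
$\{f\ne0\}$, while $\nabla f=0$ almost everywhere on $\{f=0\}$, so dominated
convergence applies. Now let $(\gamma_n,\phi_n)\to(\gamma,\phi)$ in
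$\R\times\mathcal D^\sharp$. Then $\Phi_{\gamma_n}(\phi_n)\to h$ in $L^2$ by
\eqref{eq:Phi}. By Lemma~\ref{lem:annuli} and the continuity just proved,
$H\Phi_{\gamma_n}(\phi_n)\to Hh$ in $L^2$ on $\Omega_\infty$ and on each annulus
$R\Omega_0$, $R=2^{-k}$. The norms on these annuli are $O(R^{2\kappa-1})$
uniformly in $n$, as in \eqref{eq:one-annulus}. This bound is summable, so the
convergence holds in $L^2(\R^2)$.

Conversely, assume that $\gamma\ne0$ and $\phi,h\in\dom(H)$. We rescale at the
pole. As $R\downarrow0$, $R^{-\nu}\phi^R\to P$ in $L^2(\Omega_0)$ by
Lemma~\ref{lem:pole}, and $R^{-\nu}\phi^R$ is bounded in $L^\infty(\Omega_0)$ by
Lemma~\ref{lem:annuli} with exponent $\nu$. Since
$\Phi_\gamma(z)=-i\gamma N(z)+O(|z|^3)$, it follows that
$R^{-2\nu}h^R\to-i\gamma N(P)$ in $L^2(\Omega_0)$. On the other hand,
\eqref{eq:scaling} and $\nu\le1/2$ give
\[
  \|H(R^{-2\nu}h^R)\|_{L^2(\Omega_0)}=R^{1-2\nu}\|Hh\|_{L^2(R\Omega_0)}
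  \longrightarrow0.
\]
Thus $HN(P)=0$ in the sense of distributions on $\Omega_0$. Now $N(P)$ is
homogeneous of degree $2\nu$, and
\[
  H(r^{2\nu}e^{im\theta})=(\mu_m^2-4\nu^2)\,r^{2\nu-2}e^{im\theta},
\]
so $N(P)$ contains only modes with $\mu_m=2\nu$. If $\nu=1/2$, there is no such
mode. If $\nu<1/2$, then $P$ and $N(P)$ lie in the single mode with
$\mu_m=\nu\ne2\nu$. In both cases $P=0$, that is, $\phi\in\mathcal D^\sharp$.
\end{proof}

\end{document}
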